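\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}
\title[Straley's Law for Hierarchical Networks]{Straley's Law and the Effective Resistivity of Hierarchical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Straley predicted in 1982 how the conductivity exponent of a diluted resistor network depends on the tail of the bond resistances. We prove his formula on hierarchical lattices and find the logarithmic correction at the crossover. Both follow from one estimate, which gives the effective resistivity for {\it every} bond distribution up to a factor depending only on the lattice. The estimate also yields the Efros--Shklovskii scaling law for two-component mixtures and the prefactor in critical path analysis. We treat the law of the resistance of a critical cluster as a sharp front of a degenerate monostable equation. First we prove a stability estimate of Fife--McLeod type for this front. Next we compute how far an arbitrary tail advances it. The resistivity is then determined by the place where a front of resistances meets a front of conductances.
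\end{abstract}

\maketitle

\section{Introduction}

Consider the random recursion
\begin{equation}\label{E}
R_0=r,\qquad R_{n+1}\overset{d}{=}R(R_{n,1},\dots,R_{n,K}),\qquad n\geq 0.
\tag{E}
\end{equation}
Here $r$ is a random variable in $[0,\infty]$, the $R_{n,i}$ are independent copies of $R_n$, and $R(\cdot)$ is the effective resistance between two terminals of a finite connected graph $G$ with $K$ edges. Our only condition on $G$ is
\begin{equation}\label{G}
\mbox{no edge joins the two terminals, and no single edge separates them.}
\tag{G}
\end{equation}
Examples are the Wheatstone bridge and the Migdal--Kadanoff cell, which consists of $\ell^{d-1}$ parallel paths of $\ell$ edges ($\ell,d\geq2$). The case $\ell=d=2$ is the diamond. Starting from one edge and replacing every edge by a copy of $G$, $n$ times over, one obtains a {\it hierarchical lattice}. Then $R_n$ is the resistance across this lattice when its bonds have independent resistances distributed as $r$. The recursion \eqref{E} has been a standard tool for the conductivity of disordered media since the 1970s (cf. \cite{Be,SW}).

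Let $f(p)$ be the probability that the terminals of $G$ are connected in bond percolation with parameter $p$. By a theorem of Moore and Shannon \cite{MS}, under \eqref{G} there is $p_c\in(0,1)$ such that
\begin{equation}\label{MS}
f(p)<p\mbox{ on }(0,p_c),\qquad f(p)>p\mbox{ on }(p_c,1),\qquad b:=f'(p_c)>1.
\end{equation}
Put $\Lambda:=R(1,\dots,1)$ and $\mu:=-\log\Lambda/\log b$. For the Migdal--Kadanoff cell, $\mu=(d-2)\nu$, where $\nu=\log\ell/\log b$ is the correlation length exponent. If
\begin{equation}\label{F}
\PP(r=0)<p_c<\PP(r<\infty),
\tag{F}
\end{equation}
then $\Lambda^{-n}R_n$ converges in probability to a constant $\rho\in(0,\infty)$, the {\it effective resistivity} (Proposition \ref{prop:LLN}). The problem is to find how $\rho$ depends on the law of $r$.

Near the percolation threshold, $\rho$ is expected to diverge with a universal exponent $t$. Kogut and Straley \cite{KS} noticed that universality can fail for heavy tails, and Straley \cite{St} then proposed the following law for $d$-dimensional networks.

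\medskip\noindent
{\bf Straley's law} (conjectured in \cite{St}). {\it Let a bond be absent with probability $1-p$, and let it otherwise have a resistance $\xi$ with $\PP(\xi>y)\approx y^{-\alpha}$. Then, as $p\downarrow p_c$,}
\begin{equation}\label{Straley}
\rho=(p-p_c)^{-t(\alpha)+o(1)},\qquad t(\alpha)=\max\{t,\ (d-2)\nu+1/\alpha\}.
\end{equation}

\medskip\noindent
Such tails arise in continuum percolation \cite{HFS}. Machta, Guyer and Moore \cite{MGM} supported \eqref{Straley} by numerics and a nonrigorous renormalization of a hierarchical model of the backbone, and Stenull and Janssen \cite{SJ} derived it by field theory. Two other classical predictions also concern broad distributions. One is the scaling law of Efros and Shklovskii \cite{ES} for mixtures of a good and a poor conductor. The other is the critical path analysis of Ambegaokar, Halperin and Langer \cite{AHL}, with the prefactor proposed in \cite{LD,TH}.

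Rigorous work on \eqref{E} has mainly followed two lines. For a fixed bond law there are laws of large numbers \cite{Sh,We} and central limit theorems \cite{WW}, which do not give the size of $\rho$. At $p=p_c$, Schenkel, Wehr and Wittwer \cite{SWW} constructed a non-Gaussian fixed point for the diamond by a computer-assisted proof, and Hambly and Kumagai \cite{HK} built a diffusion on the critical cluster. Recently Neroli \cite{N1,N3} proved that the resistance of the critical cluster with unit bonds has an exponential growth rate, and studied the resulting diffusions. See \cite{ABMT,N2} for the percolation exponents of these lattices, and \cite{DHLZ} for growth rates in the related series-parallel graph. We know of no earlier proof of any of the three predictions on these lattices.

Our approach comes from degenerate reaction diffusion equations. Let $X_j$ be the resistance of a critical cell of generation $j$, conditioned to be finite, and think of $u_j(z)=\PP(\log X_j>z)$ as a front. To first order, small values of $u_j$ are multiplied by $b$ and are not displaced, while the state $u=1$ is stable. This is the structure of a monostable equation with degenerate diffusion, as Morfe \cite{Mo} observed for the series-parallel graph. For such equations in periodic media, Lou and Lu \cite{LL} extended the stability theorem of Fife and McLeod \cite{FM} to sharp waves. They renormalize a solution at the times when its free boundary reaches given points, and prove nondegeneracy estimates uniform in those times. They then use barriers in which a defect of amplitude is either damped, behind the front, or converted into a bounded shift, near the front. We carry this scheme over to \eqref{E}. The analogy is only a guide, and no result on differential equations is used. The proof has three parts.

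(1) We prove the Fife--McLeod estimate in an infinitesimal form: the shift of the front caused by a defect stays bounded for all later times (Lemma \ref{lem:FM}).

(2) We renormalize at the time when the front reaches the upper end of the initial distribution, and determine this time up to an additive constant, for every initial law (Proposition \ref{prop:arrival}).

(3) We split an arbitrary bond law at its $p_c$-quantile. The lower part generates an increasing front of resistances and the upper part an increasing front of conductances. We show that they hardly interact until they meet (Proposition \ref{prop:upper}).

\bigskip

Two exponents enter the results. By Proposition \ref{prop:speed} and its dual, there are $\lambda,\lambda_*>b$ such that
\[
\begin{array}{ll}
\E[R_n\mid R_n<\infty]\asymp\lambda^n &\mbox{if }\ \PP(r=1)=p_c=1-\PP(r=\infty),\\[2pt]
\E[R_n^{-1}\mid R_n>0]\asymp\lambda_*^n &\mbox{if }\ \PP(r=0)=p_c=1-\PP(r=1).
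\end{array}
\]
Here $\asymp$ means that the ratio of the two sides lies between two positive constants. Set
\[
\beta:=\frac{\log b}{\log\lambda}\in(0,1),\qquad \beta_*:=\frac{\log b}{\log\lambda_*}\in(0,1),\qquad t:=\frac1\beta+\mu,\qquad s:=\frac1{\beta_*}-\mu .
\]
Let $Q(u):=\inf\{y\geq 0:\PP(r\leq y)\geq u\}$ be the quantile function of $r$. For $x>0$ define
\begin{equation}\label{AB}
A(x):=\int_0^{p_c}\min\Big\{1,\frac{Q(u)}{x}\Big\}^{\beta}du,\qquad
B(x):=\int_{p_c}^1\min\Big\{1,\frac{x}{Q(u)}\Big\}^{\beta_*}du .
\end{equation}

\begin{thm}[{\bf Effective resistivity}]\label{thm:main}
Assume \eqref{G} and \eqref{F}. The equation $A(x)=B(x)$ has exactly one solution $x\in(0,\infty)$, and
\begin{equation}\label{main}
C^{-1}\,x\,A(x)^{-\mu}\leq\rho\leq C\,x\,A(x)^{-\mu},
\end{equation}
where $C$ depends only on $G$. More generally, \eqref{main} holds for every $x$ with $L^{-1}\leq A(x)/B(x)\leq L$, with $C$ depending only on $G$ and $L$.
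\end{thm}

Since $C$ does not depend on the bond law, the theorem applies to degenerating families of laws. The three predictions are special cases.

\begin{cor}\label{cor}
Assume \eqref{G}.
\begin{enumerate}[{\rm (i)}]
\item {\rm (Straley's law.)} Let $\xi\in[0,\infty)$ be a random variable that is not a.s.\ zero. Let $r=\xi$ with probability $p_c+\Delta$, and $r=\infty$ otherwise. Then, with $C=C(G)$,
\begin{equation}\label{amplitude}
C^{-1}(\E\xi^\beta)^{1/\beta}\leq\liminf_{\Delta\downarrow0}\Delta^t\rho\leq\limsup_{\Delta\downarrow0}\Delta^t\rho\leq C(\E\xi^\beta)^{1/\beta}.
\end{equation}
Thus $\rho\asymp\Delta^{-t}$ if and only if $\E\xi^\beta<\infty$. If $\PP(\xi>y)\asymp y^{-\alpha}$ for $y\geq1$, then as $\Delta\downarrow0$,
\[
\rho\asymp\begin{cases}
\Delta^{-t},&\alpha>\beta,\\
\Delta^{-t}|\log\Delta|^{1/\beta},&\alpha=\beta,\\
\Delta^{-\mu-1/\alpha},&\alpha<\beta.
\end{cases}
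\]
\item {\rm (Two-component mixtures.)} Let $r=1$ with probability $p_c+\Delta$, and $r=1/h$ otherwise, where $0<h\leq1$. Put $\Delta_0:=h^{1/(s+t)}$. Uniformly in $h$ and $\Delta$,
\[
\rho\asymp\begin{cases}
\Delta^{-t},&\Delta\geq\Delta_0,\\
h^{-t/(s+t)},&|\Delta|\leq\Delta_0,\\
h^{-1}|\Delta|^{s},&\Delta\leq-\Delta_0.
\end{cases}
\]
\item {\rm (Critical path analysis.)} Let $r=e^{\kappa V}$, where the real random variable $V$ has a positive continuous density near its $p_c$-quantile $v_c$. Then $\rho\asymp\kappa^{\mu}e^{\kappa v_c}$ as $\kappa\to\infty$.
\end{enumerate}
\end{cor}

Our second theorem describes the network at the threshold itself.

\begin{thm}[{\bf Resistance at the threshold}]\label{thm:critical}
Assume \eqref{G}. Let $r=\xi\in[0,\infty)$ with probability $p_c$, and $r=\infty$ otherwise. Put $a_n(x):=b^n\,\E\min\{1,\xi/x\}^\beta$. Then the following hold, with constants independent of $n$, $x$ and the law of $\xi$.
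\begin{enumerate}[{\rm (i)}]
\item $\PP(R_n>x\mid R_n<\infty)\leq Ca_n(x)$.
\item For every $\delta>0$ there is $M$ such that $a_n(x)\geq M$ implies $\PP(R_n\leq x\mid R_n<\infty)\leq\delta$.
\end{enumerate}
In particular, conditioned to be finite, $\lambda^{-n}R_n$ is tight if $\E\xi^\beta<\infty$, and tends to infinity in probability otherwise.
\end{thm}

\begin{remark}
The equation $A(x)=B(x)$ resembles the two-exponent effective medium equations used to fit experiments on composites (cf. \cite{WM}). It has a simple meaning. The two fronts meet at a generation $N$ with $b^{-N}\asymp A(x)$, when cells have resistance of order $x$. From then on the network behaves like a homogeneous one.
\end{remark}

\begin{remark}
For the diamond, $\mu=0$ and $b=6-2\sqrt5$. The numerical value $\log\lambda\approx0.563$ in \cite{N1} puts the crossover at $\beta\approx0.75$. We claim no novelty for the existence of $\lambda$ as a growth rate, nor for the law of large numbers. They are proved here because we need them with uniform constants.
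\end{remark}

\begin{remark}
All results concern hierarchical lattices, and we do not prove \eqref{Straley} on $\mathbb Z^d$. We also do not claim that the ratios in Corollary \ref{cor} converge, since log-periodic oscillations are expected on these lattices.
\end{remark}

Section 2 collects facts on networks and introduces the conditioned recursion. Sections 3, 4 and 5 carry out parts (1), (2) and (3). Theorem \ref{thm:critical} is proved in section 4, and Theorem \ref{thm:main} and Corollary \ref{cor} in section 5. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $G$.

\section{Preliminaries}

\subsection{Network functions and duality}
Label the edges of $G$ by $1,\dots,K$. We write $x^{i\to y}$ for the vector $x$ with its $i$-th coordinate replaced by $y$, and $\one=(1,\dots,1)$. A set of edges is {\it crossing} if it contains a path between the terminals. The following facts hold on $[0,\infty]^K$, with the convention $0\cdot\infty=0$. They come from Thomson's principle, Kirchhoff's formula (cf. \cite[Chapters 2 and 4]{LP}) and \eqref{G}.

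\begin{enumerate}[(R1)]
\item $R(x)=\min_{w\in\mathcal W}\sum_iw_ix_i$ for a compact set $\mathcal W\subset[0,1]^K$, namely the squares of the unit flows bounded by $1$.
\item $R(x)<\infty$ if and only if $\{i:x_i<\infty\}$ is crossing, and $R(x)=0$ if and only if $\{i:x_i=0\}$ is crossing. No one-element set is crossing.
\item If the coordinates equal to $0$ or $\infty$ are frozen, then $R$ is identically $\infty$ or is smooth in the other coordinates. As a function of one coordinate $y\in[0,\infty)$, $R$ is identically $\infty$ or has the form
\begin{equation}\label{Mobius}
a+\frac{\iota y}{1+\kappa y},\qquad a,\kappa\geq0,\quad 0\leq\iota\leq1 .
\end{equation}
\end{enumerate}
The class \eqref{Mobius} is closed under composition.

The effective conductance $R^*(x):=1/R(1/x_1,\dots,1/x_K)$ has the same three properties if ``crossing'' is read as ``containing a cut''. For (R1) this is Dirichlet's principle. We shall use only \eqref{MS} and these properties of $R$ and $R^*$. Hence every statement has a {\it dual}, obtained by the substitutions
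\[
R\to R^*,\quad r\to1/r,\quad f(p)\to1-f(1-p),\quad p_c\to1-p_c,\quad \Lambda\to1/\Lambda,\quad \mu\to-\mu .
\]
The number $b$ is unchanged.

\subsection{The conditioned recursion}\label{sub:cond}
For a crossing set $\omega$ and $x\in[0,\infty)^K$, let $\Phi_\omega(x)$ be the value of $R$ when the edges $i\in\omega$ have resistance $x_i$ and the others are deleted. An edge $i\in\omega$ is {\it pivotal} if $\omega\setminus\{i\}$ is not crossing.

\begin{lem}\label{lem:Phi}
The functions $\Phi_\omega$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\Phi_\omega$ is concave and homogeneous of degree one, $0\leq\partial_i\Phi_\omega\leq1$, and $x_i^2\,\partial_i\Phi_\omega\leq\Phi_\omega^2$.
\item If $i$ is pivotal, then $\Phi_\omega(x)=x_i+\Phi_\omega(x^{i\to0})$. Otherwise $\Phi_\omega(x)\leq\Phi_{\omega\setminus\{i\}}(x)\leq\sum_{l\neq i}x_l$.
\item There is $\gamma\in(0,1]$ such that $\Phi_\omega(x)\geq\gamma y$ whenever $\{i\in\omega:x_i<y\}$ is not crossing.
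\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (R1). Its last inequality says that $R^*$ has slope at most $1$ in the variable $1/x_i$. If $i$ is pivotal and $e_i$ is the $i$-th unit vector, then $0<\Phi_\omega(e_i)<\infty$ by (R2). So (R1), for $R$ and for $R^*$, gives $\Phi_\omega(e_i)=1$. The identity in (ii) now follows from superadditivity and $\partial_i\Phi_\omega\leq1$, and the inequalities follow from (R1). In (iii), take for $\gamma$ the least positive value of the functions $\Phi_\omega$ on $\{0,1\}^K$.
\end{proof}

Let $P_p$ be the law of the set of open edges in percolation on $G$ with parameter $p$, conditioned to be crossing. By Russo's formula, the mean number of pivotal edges under $P_p$ is
\[
b(p):=pf'(p)/f(p),\qquad b(p_c)=b .
\]
The function $f(p)/p$ has positive derivative near $p_c$. By \eqref{MS} and $f'(0)=0$, it is bounded away from $1$ on $(0,p']$ for each $p'<p_c$. We can therefore fix $\varepsilon_0>0$ such that $I:=[p_c-\varepsilon_0,p_c+\varepsilon_0]\subset(0,1)$ and
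\begin{equation}\label{monostable}
b_0:=\min_{p\in I}b(p)>1,\qquad \pi(z):=\max_{p\in I}\frac{f(pz)}{f(p)}<z\quad\mbox{for }0<z<1 .
\end{equation}
We take $\varepsilon_0$ so small that the dual statement holds too. The second inequality is the monostability of the problem.

A sequence $(p_j)_{j\geq0}$ is {\it admissible} if $\sum_j|p_j-p_c|\leq\varepsilon_0$. For such a sequence,
\begin{equation}\label{product}
b(p_j)\,b(p_{j+1})\cdots b(p_{j+k-1})\asymp b^k\qquad\mbox{for all }j,k .
\end{equation}
Given an admissible sequence and a bounded random variable $X_0\geq0$, we consider
\begin{equation}\label{rec}
X_{j+1}\overset{d}{=}\Phi_{\omega}(X_{j,1},\dots,X_{j,K}),\qquad m_j:=\E X_j ,
\end{equation}
where $\omega$ has law $P_{p_j}$, the $X_{j,i}$ are copies of $X_j$, and all these are independent. Our estimates will be uniform over admissible sequences.

The recursion arises as follows. Identify the cells of the lattice of generation $n$ with the nodes of the $K$-ary tree of depth $n$. The bonds are the leaves, and have height $0$. Declare each bond open with probability $p_0$, independently of the other bonds but possibly depending on its own resistance. Declare a cell open if the set of its open children is crossing. A cell of height $j$ is then open with probability $p_j$, where $p_{j+1}=f(p_j)$. Conditioned on being open, its resistance after the deletion of all closed bonds obeys \eqref{rec}. Conditioned on being closed, its conductance after the shorting of all open bonds obeys the dual recursion, with parameters $1-p_j$.

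\subsection{Existence of the resistivity}
The following law of large numbers is a version of those in \cite{Sh,We} which allows arbitrary values in $[0,\infty]$.

\begin{prop}\label{prop:LLN}
Suppose that $\PP(r\leq y)\geq p_c+\sigma$ for some $y,\sigma\in(0,\infty)$. Then $Z_n:=\Lambda^{-n}R_n$ converges in probability to a constant $\rho\leq C_\sigma y$, where $C_\sigma$ depends only on $G$ and $\sigma$. Under \eqref{F}, $0<\rho<\infty$.
\end{prop}

\begin{proof}
Define $\rho:=\inf\{z>0:\PP(Z_n>z)\to0\}$.

\step{Step 1. Persistence of upper bounds.} No edge is a cut, so concavity gives $\theta\in(0,1)$ with $R^*(\one^{i\to1-z})\geq(1-\theta z)/\Lambda$ for all $i$ and $z\in[0,1]$. By iteration, the lattice of generation $k$ with unit bonds and one bond deleted has resistance at most $\Lambda^k/(1-\theta^k)$. Hence
\begin{equation}\label{block}
\PP\big(Z_{n+k}>z/(1-\theta^k)\big)\leq K^{2k}\,\PP(Z_n>z)^2 .
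\end{equation}
Suppose that $\PP(Z_n>z)\leq K^{-5k_0}$ for some $n$ and some $k_0\geq2$. Every large integer has the form $n+k_0+(k_0+1)+\dots+(k-1)+l$ with $k\leq l\leq2k$. Apply \eqref{block} to these blocks in turn. Before the block of length $i$ the exceptional probability is at most $K^{-5i}$, and after the last block it is at most $K^{-6k}$. Therefore
\begin{equation}\label{persist}
\PP(Z_n>z)\leq K^{-5k_0}\quad\Longrightarrow\quad\rho\leq z\prod_{k\geq k_0}(1-\theta^k)^{-1}.
\end{equation}
By (R1) and (R2), $\PP(R_{j+1}\leq Kz)\geq f(\PP(R_j\leq z))$. The iterates of $f$ at $p_c+\sigma$ tend to $1$. So \eqref{persist} applies with $k_0=2$ after a number of steps depending only on $G$ and $\sigma$, and gives $\rho\leq C_\sigma y$.

\step{Step 2. Convergence.} Suppose that $Z_n$ does not converge to $\rho$. Then $\rho>0$, and there is $z$ with $\liminf_n\E\min\{Z_n,2\rho\}<z<\rho$. A minimizer in (R1) at $x=\one$ gives $R(x)\leq\Lambda\sum_iw_ix_i$ with $\sum_iw_i=1$, and $\vartheta:=\max_i w_i<1$ by (R2). So $Z_{n+k}$ is at most a weighted mean of $K^k$ independent copies of $Z_n$, with weights at most $\vartheta^k$. Along a subsequence of $n$, Chebyshev's inequality gives
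\[
\PP(Z_{n+k}>z)\leq K^k\,\PP(Z_n>2\rho)+C'\vartheta^k ,
\]
with $C'$ independent of $n$ and $k$. The right side is arbitrarily small if first $k$ and then $n$ is large. Now \eqref{persist} gives $\rho\leq z$, a contradiction.

Under \eqref{F}, what we have proved and its dual show that $\rho$ and $1/\rho$ are finite.
\end{proof}

\section{Stability of the Sharp Front}

We call $X_0$ {\it $L$-regular} if it is bounded, $m_0>0$ and $\|X_0\|_2\leq Lm_0$. In this section $X_0$ is $L$-regular, and constants may also depend on $L$.

\subsection{A priori estimates}
Let $x_{(2)}$ be the second largest coordinate of $x$. Lemma \ref{lem:Phi} (ii) gives
\[
\sum_{i\ {\rm pivotal}}x_i\leq\Phi_\omega(x)\leq\max_{i\ {\rm pivotal}}x_i+Kx_{(2)} ,
\]
where an empty maximum is $0$. Also $x_{(2)}^q\leq\sum_{i<l}(x_ix_l)^{q/2}$. Hence, for every bounded $X_0$, regular or not, and every $q\geq2$,
\begin{equation}\label{moments}
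b(p_j)m_j\leq m_{j+1}\leq Km_j,\qquad
\|X_{j+1}\|_q\leq b(p_j)^{1/q}\|X_j\|_q+K^2\|X_j\|_{q/2}.
\end{equation}

\begin{lem}\label{lem:apriori}
For all $j$ we have $\|X_j\|_2\leq Cm_j$ and $\PP(m_j/2\leq X_j\leq Cm_j)\geq c$. For every $\delta>0$ there are $k$ and $\eta\in(0,1)$, depending only on $G$, $L$ and $\delta$, such that
\begin{equation}\label{lowtail}
\PP(X_j<\eta m_j)\leq\delta\qquad\mbox{for all }j\geq k .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{moments}, $\|X_{j+1}\|_2/m_{j+1}\leq b_0^{-1/2}\|X_j\|_2/m_j+K^2$. This proves the first bound. The second follows from the Paley--Zygmund and Markov inequalities. By Lemma \ref{lem:Phi} (iii),
\[
\PP(X_{j+1}<\gamma y)\leq\pi\big(\PP(X_j<y)\big).
\]
So $\PP(X_{j+k}<\gamma^km_j/2)$ is at most the $k$-th iterate of $\pi$ at $1-c$. This tends to $0$ as $k\to\infty$, by \eqref{monostable}. Since $m_{j+k}\leq K^km_j$, we obtain \eqref{lowtail}.
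\end{proof}

\subsection{The Fife--McLeod estimate}
Fix a horizon $n$ and realize \eqref{rec} on the tree of depth $n$, with independent sets $\omega$ at the nodes and independent copies of $X_0$ at the leaves. Let $X_n^{v\to y}$ be the value at the root when the value at the node $v$ is replaced by $y$. Define the {\it influence functions}
\[
H_j(y):=\frac1{m_n}\sum_{v\mbox{\scriptsize\ of height }j}\E\big[X_n^{v\to y}-X_n^{v\to0}\big],\qquad y\geq0,\quad0\leq j\leq n .
\]
They measure the shift of $\log m_n$ caused by a change of the law at time $j$. They have the following properties for every bounded $X_0$ with $m_0>0$.

\begin{enumerate}[(a).]
\item $H_j(0)=0$, the derivative $H_j'$ is nonnegative, nonincreasing and convex, and $y^2H_j'(y)$ is nondecreasing. Indeed, each function $y\mapsto X_n^{v\to y}$ has the form \eqref{Mobius}. In particular,
\begin{equation}\label{Harnack}
\min\{1,z^2/y^2\}\,H_j'(z)\leq H_j'(y)\leq\max\{1,z^2/y^2\}\,H_j'(z),\qquad y,z>0 .
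\end{equation}
\item The root value is homogeneous of degree one in the values at height $j$, and these are independent. Euler's identity gives
\begin{equation}\label{Euler}
\E\big[X_jH_j'(X_j)\big]=1 .
\end{equation}
\item $H_n(y)=y/m_n$. For $j<n$, grouping the nodes of height $j$ by their parents gives
\begin{equation}\label{backward}
H_j(y)=\sum_{i=1}^K\E\Big[H_{j+1}\big(\Phi_\omega(\mathbf X^{i\to y})\big)-H_{j+1}\big(\Phi_\omega(\mathbf X^{i\to0})\big)\Big],
\end{equation}
where $\omega$ has law $P_{p_j}$ and $\mathbf X=(X_{j,1},\dots,X_{j,K})$.
\end{enumerate}

The number $H_j(m_j)$ controls the shift caused by setting a small fraction of the values at time $j$ equal to zero. The next lemma bounds it independently of the horizon. Its two cases correspond to the two zones in which the barriers of \cite{FM} and \cite[\S5.3]{LL} are verified.

\begin{lem}\label{lem:FM}
There are $k$, $c$ and $C$, independent of $n$, such that
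\[
H_j(m_j)\leq C\quad\mbox{for }0\leq j\leq n,\qquad m_jH_j'(m_j)\geq c\quad\mbox{for }k\leq j\leq n .
\]
\end{lem}

\begin{proof}
\step{Step 1. The cost of a shift.} By \eqref{Euler}, \eqref{Harnack} and Lemma \ref{lem:apriori},
\[
1\geq H_j'(m_j)\,\E\big[X_j\min\{1,m_j^2/X_j^2\}\big]\geq c\,m_jH_j'(m_j).
\]
Using \eqref{Harnack} again, we get
\begin{equation}\label{shift}
m_jH_j'(\eta m_j)\leq C\eta^{-2},\qquad0<\eta\leq1 .
\end{equation}

\step{Step 2. A defect is damped or becomes a shift.} Put $D_j:=H_j(m_j)$, so that $D_n=1$. Take $y=m_j$ in \eqref{backward}. The two arguments of $H_{j+1}$ differ by at most $m_j\leq m_{j+1}$. By concavity, each bracket is at most $D_{j+1}$. In particular $D_j\leq KD_{j+1}$.

Let $k_1$ and $\eta$ be given by \eqref{lowtail} with $\delta=1/(2K^2)$, and let $k_1\leq j<n$. If $X_{j,l}\geq\eta m_j$ for all $l\neq i$, then $\Phi_\omega(\mathbf X^{i\to0})\geq\gamma\eta m_j$, because $\{i\}$ is not crossing. In this case the $i$-th bracket is at most $m_jH_{j+1}'(\gamma\eta m_{j+1}/K)\leq C$, by \eqref{shift}. The opposite case has probability at most $K\delta$. Summing over $i$, we obtain
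\[
D_j\leq C+\tfrac12D_{j+1},\qquad k_1\leq j<n .
\]
Together with $D_j\leq KD_{j+1}$ for $j<k_1$, this gives $D_j\leq C_1$ for all $j\leq n$, with $C_1$ independent of $n$.

\step{Step 3. The lower bound.} Apply \eqref{lowtail} again, now with $\delta=1/(2C_1)$, to get $k$ and a new $\eta$. Since $yH_j'(y)\leq H_j(y)$, for $k\leq j\leq n$ we have
\[
1=\E\big[X_jH_j'(X_j)\big]\leq m_jH_j'(\eta m_j)+\delta H_j(m_j)\leq\eta^{-2}m_jH_j'(m_j)+\tfrac12 .
\]
This proves the lemma.
\end{proof}

\subsection{The speed of the front}

\begin{prop}\label{prop:speed}
There is $\lambda>b$, depending only on $G$, such that $m_n\asymp m_0\lambda^n$ for all $n$, all admissible sequences and all $L$-regular $X_0$.
\end{prop}

\begin{proof}
We may assume that $m_0=1$. Let $\ell_n$ be the value of $m_n$ for $X_0\equiv1$ and $p_j\equiv p_c$. We compare $m_n$ with $\ell_n$ by two interpolations.

First, for $\theta\in[0,1]$, give each leaf the law of $X_0$ with probability $\theta$ and the value $1$ otherwise. This mixture is $L$-regular and has mean $1$. Differentiating leaf by leaf gives
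\[
\frac{d}{d\theta}\log m_n=\E H_0(X_0)-H_0(1),
\]
where $H_0$ belongs to the mixture. By Jensen's inequality and Lemma \ref{lem:FM}, this lies in $[-C,0]$. So replacing $X_0$ by $1$ changes $m_n$ by a bounded factor.

Next, with $X_0\equiv1$, use the admissible sequences $p_j(\theta)=p_c+\theta(p_j-p_c)$. Differentiating node by node gives
\[
\frac{d}{d\theta}\log m_n=\sum_{j<n}\sum_\omega\frac{dP_{p_j(\theta)}(\omega)}{d\theta}\,\E H_{j+1}\big(\Phi_\omega(X_{j,1},\dots,X_{j,K})\big).
\]
Each expectation is at most $H_{j+1}(Km_j)\leq KH_{j+1}(m_{j+1})\leq C$. So the absolute value of the sum is at most $C\sum_j|p_j-p_c|\leq C$. This proves $m_n\asymp m_0\ell_n$.

Now let $X_0\equiv1$ and $p_j\equiv p_c$. By Lemma \ref{lem:apriori}, the variables $X_k$ are regular uniformly in $k$. Using $X_k$ as initial datum, we get $\ell_{n+k}\asymp\ell_k\ell_n$. Fekete's lemma, applied in both directions, gives $\ell_n\asymp\lambda^n$ for some $\lambda$. Finally, the set of all edges has no pivotal edge and has positive probability. By Lemmas \ref{lem:Phi} and \ref{lem:apriori}, it contributes at least $c\ell_j$ to $\ell_{j+1}$. Hence $\ell_{j+1}\geq(b+c)\ell_j$, and $\lambda>b$.
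\end{proof}

The dual statement defines $\lambda_*$. Recall that $\lambda^\beta=\lambda_*^{\beta_*}=b$.

\section{Fronts with Arbitrary Tails}

In this section $0\leq X_0\leq1$ and $m_0>0$, with no assumption of regularity. We renormalize at the {\it arrival time}
\[
\tau:=\min\{j\geq0:m_j\geq1\}.
\]
By \eqref{moments}, $\tau<\infty$ and $1\leq m_\tau\leq K$. Constants again depend only on $G$.

\subsection{Estimates up to the arrival time}

\begin{lem}\label{lem:before}
For each $q\in\{1,2,4,8,\dots\}$ there is $C_q$ such that $\E X_j^q\leq C_qb^{j-\tau}$ for $0\leq j\leq\tau$.
\end{lem}

\begin{proof}
For $q=1$ this follows from \eqref{moments}, \eqref{product} and $m_\tau\leq K$. Suppose that it holds for $q/2$. Since $\E X_0^q\leq m_0\leq Cb^{-\tau}$, iterating \eqref{moments} gives
\[
\|X_j\|_q\leq Cb^{(j-\tau)/q}+C\sum_{l<j}b^{(j-l)/q}\,b^{2(l-\tau)/q}\leq Cb^{(j-\tau)/q},
\]
with $C$ depending on $G$ and $q$.
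\end{proof}

In particular, $X_\tau$ is $L_0$-regular for some $L_0=L_0(G)$, and section 3 applies from time $\tau$ on. Let $k_*$ be the integer $k$ of Lemma \ref{lem:FM} for $L=L_0$.

\begin{lem}\label{lem:edge}
If $n\geq\tau+k_*$, then $H_0'(1)\asymp b^\tau$.
\end{lem}

\begin{proof}
Differentiating \eqref{backward} gives
\begin{equation}\label{backward'}
H_j'(y)=\sum_i\E\Big[H_{j+1}'\big(\Phi_\omega(\mathbf X^{i\to y})\big)\,\partial_i\Phi_\omega(\mathbf X^{i\to y})\Big].
\end{equation}

\step{Step 1. Lower bound.} Keep only the pivotal edges. For them, $\partial_i\Phi_\omega=1$ and $\Phi_\omega(\mathbf X^{i\to y})\leq y+\sum_{l\neq i}X_{j,l}$. Since $H_{j+1}'$ is convex and nonincreasing, Jensen's inequality gives
\[
H_j'(y)\geq b(p_j)\,H_{j+1}'(y+Km_j).
\]
Iterate this up to time $J:=\tau+k_*$. We have $m_J\asymp1$ and $1+K\sum_{j<J}m_j\leq Cm_J$. By \eqref{Harnack} and Lemma \ref{lem:FM},
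\[
H_0'(1)\geq c\,b^{J}H_J'(Cm_J)\geq c\,b^\tau .
\]

\step{Step 2. Upper bound.} Take $y=1$ and $j<\tau$ in \eqref{backward'}. For pivotal $i$ we have $\Phi_\omega(\mathbf X^{i\to1})\geq1$. So the pivotal edges contribute at most $b(p_j)H_{j+1}'(1)$. Edges outside $\omega$ contribute nothing.

Let $i\in\omega$ be not pivotal, and put $W(z):=z^2H_{j+1}'(z)$, which is nondecreasing. By Lemma \ref{lem:Phi} (i) and (ii),
\[
H_{j+1}'\big(\Phi_\omega(\mathbf X^{i\to1})\big)\,\partial_i\Phi_\omega(\mathbf X^{i\to1})\leq W\big(\Phi_\omega(\mathbf X^{i\to1})\big)\leq W\big(\Phi_{\omega\setminus\{i\}}(\mathbf X)\big).
\]
The set $\omega\setminus\{i\}$ is crossing, and $P_{p}(\omega)=\frac{p}{1-p}P_p(\omega\setminus\{i\})$. Hence these edges contribute at most $C\,\E W(X_{j+1})$. Considering $z\leq1$ and $z>1$ separately, we see that $W(z)\leq zH_{j+1}'(z)+z^2H_{j+1}'(1)$. By \eqref{Euler} and Lemma \ref{lem:before},
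\[
\E W(X_{j+1})\leq1+Cb^{j-\tau}H_{j+1}'(1).
\]
Altogether,
\[
H_j'(1)\leq\big(b(p_j)+Cb^{j-\tau}\big)H_{j+1}'(1)+C,\qquad0\leq j<\tau .
\]
Since $\sum_{j<\tau}b^{j-\tau}\leq C$, iteration and \eqref{product} give $H_0'(1)\leq Cb^\tau(H_\tau'(1)+1)$. Finally, $H_\tau'(1)\leq H_\tau(1)\leq H_\tau(m_\tau)\leq C$ by Lemma \ref{lem:FM}.
\end{proof}

\subsection{The arrival time}

\begin{prop}\label{prop:arrival}
We have $b^\tau\,\E X_0^\beta\asymp1$, uniformly over all admissible sequences and all $X_0$ with $0\leq X_0\leq1$ and $m_0>0$.
\end{prop}

\begin{proof}
Fix $n:=\tau+k_*$. For $0<y\leq1$ let $F(y)$ be the mean of the root value for the initial datum $\min\{X_0,y\}$. The function $F$ is positive and Lipschitz, $F(0+)=0$, and $F(1)=m_n\asymp1$.

Let $\tau(y)$ and $H_0^y$ be the arrival time and the influence function for the initial datum $\min\{X_0/y,1\}$. This datum is at least $X_0$, so $\tau(y)\leq\tau$. By homogeneity and Proposition \ref{prop:speed}, applied from time $\tau(y)$,
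\begin{equation}\label{Fy}
F(y)\asymp y\lambda^{n-\tau(y)},\qquad\mbox{that is,}\qquad F(y)^\beta\asymp y^\beta b^{n-\tau(y)} .
\end{equation}
Raising $y$ changes only the leaves at which $X_0>y$, and the value at each leaf is independent of the rest of the tree. So, if $y<1$ is not an atom of $X_0$,
\[
\frac{F'(y)}{F(y)}=\frac{\PP(X_0>y)}{y}\,(H_0^y)'(1)\asymp\frac{\PP(X_0>y)}{y}\,b^{\tau(y)},
\]
by Lemma \ref{lem:edge}. When we multiply by \eqref{Fy}, the unknown $\tau(y)$ cancels:
\[
\frac{d}{dy}F(y)^\beta\asymp b^n\,y^{\beta-1}\,\PP(X_0>y).
\]
Integrating over $(0,1)$ gives $1\asymp F(1)^\beta\asymp b^n\,\E X_0^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}
The next lemma will be used again in section 5. We use the terminology of subsection \ref{sub:cond}, and $X_0$ now has the law of $r$ given that the bond is open.

\begin{lem}\label{lem:open}
There is $\delta_1>0$ with the following property. Suppose that open bonds have $r\leq1$, and that
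\[
0\leq p_c-p_0\leq a,\qquad\E[r^\beta;\,{\rm open}]\leq a,\qquad b^Na\leq\delta_1 .
\]
Then $(p_0,\dots,p_{N-1},p_c,p_c,\dots)$ is admissible, and for $0\leq j\leq N$,
\[
0\leq p_c-p_j\leq2b^ja,\qquad m_j\leq Cb^ja .
\]
Moreover, in the lattice of generation $N$,
\begin{equation}\label{openroot}
\PP(\mbox{the root is open and }R_N\leq1)\geq p_c-Cb^Na .
\end{equation}
\end{lem}

\begin{proof}
The numbers $u_j:=p_c-p_j\geq0$ satisfy $u_{j+1}\leq bu_j(1+Cu_j)$. If $\delta_1$ is small, then $\prod_{j<N}(1+2Cb^ja)\leq2$. Induction gives $u_j\leq2b^ja$, and admissibility follows. If $m_0=0$, then all $m_j$ vanish. Otherwise Proposition \ref{prop:arrival} gives $b^{-\tau}\leq Ca$. Thus $\tau\geq N$ for small $\delta_1$, and Lemma \ref{lem:before} gives $m_j\leq Cb^ja$. Deleting closed bonds can only increase the resistance. By Markov's inequality, the probability in \eqref{openroot} is therefore at least $p_N(1-m_N)$.
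\end{proof}

\noindent{\it Proof of Theorem \ref{thm:critical}.} By homogeneity we may take $x=1$. Note that $\PP(R_n<\infty)=p_c$.

(i) We may assume that $a_n(1)\leq\delta_1$. Declare a bond open if $r\leq1$. Lemma \ref{lem:open} applies with $N=n$ and $a=b^{-n}a_n(1)$, and gives $\PP(R_n\leq1)\geq p_c-Ca_n(1)$.

(ii) Conditioned to be finite, $R_n$ dominates $X_n$, where $X_0=\min\{\xi,1\}$ and $p_j\equiv p_c$. Let $k$ and $\eta$ be given by \eqref{lowtail} for $L_0$ and $\delta$. By Proposition \ref{prop:arrival}, $b^{n-\tau}\geq cM$. For large $M$ we therefore have $n\geq\tau+k$ and $\eta m_n\geq\eta b^{n-\tau}>1$. Hence $\PP(X_n\leq1)\leq\delta$.

The last assertion follows from $a_n(z\lambda^n)=z^{-\beta}\,\E\min\{\xi^\beta,z^\beta b^n\}$. \hfill\qed

\section{The Effective Resistivity}

\subsection{The meeting of the two fronts}
By duality, it will be enough to bound $\rho$ from above.

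\begin{prop}\label{prop:upper}
There are $\delta,C>0$, depending only on $G$, such that if \eqref{F} holds and $A(x)\leq\delta B(x)$, then $\rho\leq CxB(x)^{-\mu}$.
\end{prop}

\begin{proof}
By homogeneity we take $x=1$, and write $A=A(1)$ and $B=B(1)$. By \eqref{F}, $0<B\leq1$. The constants below do not depend on $\delta\in(0,1)$, which will be taken small.

\step{Step 1. The two phases.} Give each bond an independent uniform variable $U$ on $(0,1)$ and the resistance $r=Q(U)$. Declare the bond open if $U\leq p_c$ and $r\leq1$. Then
\[
0\leq p_c-p_0\leq A,\qquad\E[r^\beta;\,{\rm open}]\leq A .
\]
For a cell $v$, let $R_v$ be its true resistance. If $v$ is open, let $X_v\geq R_v$ be its resistance after the deletion of all closed bonds. If $v$ is closed, let $Y_v<\infty$ be its conductance when open bonds are shorted and closed bonds have conductance $\min\{1,1/r\}$. Let $Y_j$ have the law of $Y_v$, given that $v$ is a closed cell of height $j$. These laws obey the dual recursion. Moreover $0\leq Y_0\leq1$ and
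\[
B\leq(1-p_0)\,\E Y_0^{\beta_*}\leq A+B\leq2B .
\]
By the dual of Proposition \ref{prop:arrival}, there is an integer $k=k(G)$ such that, for every admissible sequence, the arrival time $\tau_*$ of $Y_0$ satisfies $|\tau_*-\log_b(1/B)|\leq k$. Set
\[
N:=\lceil\log_b(1/B)\rceil+k,\qquad\mbox{so that}\qquad b^NB\asymp1,\quad b^NA\leq C\delta .
\]
For small $\delta$, Lemma \ref{lem:open} applies with $a=A$. In particular the parameters up to time $N$ form part of an admissible sequence, and $\tau_*\leq N\leq\tau_*+2k+1$.

Fix a power $q$ of $2$ with $K^{1/q}<b$. By the duals of Lemmas \ref{lem:before} and \ref{lem:apriori}, and since $\|Y_{j+1}\|_q\leq K\|Y_j\|_q$, there is $c_1=c_1(G)>0$ with
\begin{equation}\label{Ybounds}
\|Y_j\|_q\leq C\quad\mbox{for }0\leq j\leq N,\qquad\PP(Y_N\geq\tfrac12)\geq c_1 .
\end{equation}

\step{Step 2. The true resistance of a closed cell.} For each closed cell $v$ with $Y_v>0$ we define $e_v\geq0$ such that
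\begin{equation}\label{ev}
R_v\leq(1+e_v)/Y_v .
\end{equation}
At a leaf we take $e_v=0$. Otherwise, denote the children of $v$ by $vi$. Choose measurably a minimizer $w$ in (R1) for the vector whose coordinates are $0$ at open children and $1/Y_{vi}$ at closed children. Then
\[
\frac1{Y_v}=\sum_{vi\ {\rm closed}}\frac{w_i}{Y_{vi}},
\]
and $w_i=0$ if $Y_{vi}=0$. From now on we omit the closed children with $w_i=0$. The weights $\theta_{vi}:=w_iY_v/Y_{vi}$ of the other closed children add up to $1$. Since $R_v\leq\sum_iw_iR_{vi}$ and $w_i\leq1$, induction shows that \eqref{ev} holds with
\[
e_v:=\sum_{vi\ {\rm closed}}\theta_{vi}\,e_{vi}+Y_v\sum_{vi\ {\rm open}}X_{vi}.
\]

\step{Step 3. The interaction is small.} Let $o$ be the root of the tree of depth $N$, and let $\Omega$ be the event that $o$ is closed and $Y_o>0$. Call a cell {\it exposed} if it and all its ancestors are closed. On $\Omega$, unwinding the definition of $e_o$ gives
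\[
e_o=\sum_{j=1}^N\ \sum_{u\mbox{\scriptsize\ exposed, of height }j}\Theta_u\,Y_u\sum_{ui\ {\rm open}}X_{ui}.
\]
Here $\Theta_u$ is the product of the weights $\theta$ along the path from $o$ to $u$, and is $0$ if the path meets an omitted cell. At each height the $\Theta_u$ add up to $1$.

Let $\mathcal F$ be the $\sigma$-field generated by the state (open or closed) of the root, the states of the children of exposed cells, and the resistances of exposed bonds. The event $\Omega$, and the variables $\Theta_u$ and $Y_u$ for exposed $u$, are $\mathcal F$-measurable. Given $\mathcal F$, an open child of an exposed cell is distributed as a cell conditioned only to be open. So $X_{ui}$ has conditional mean $m_{j-1}\leq Cb^jA$. There are $K^{N-j}$ cells of height $j$. By \eqref{Ybounds}, the maximum of $Y_u$ over the closed ones has mean at most $CK^{(N-j)/q}$. Therefore
\begin{equation}\label{esmall}
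\E[e_o;\Omega]\leq C\sum_{j=1}^Nb^jA\,K^{(N-j)/q}\leq Cb^NA\leq C\delta .
\end{equation}

\step{Step 4. Crossing the threshold.} If $o$ is closed, $Y_o\geq\frac12$ and $e_o\leq1$, then $R_N\leq4$ by \eqref{ev}. The root is closed with probability at least $1-p_c$. Combining \eqref{openroot}, \eqref{Ybounds} and \eqref{esmall}, we get
\[
\PP(R_N\leq4)\geq p_c+(1-p_c)c_1-C\delta\geq p_c+\tfrac12(1-p_c)c_1
\]
for small $\delta$.The bond law $R_N$ has resistivity $\Lambda^N\rho$. Proposition \ref{prop:LLN} shows that this is at most $C$. Since $\Lambda^{-N}=b^{\mu N}\asymp B^{-\mu}$, the proposition follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
\mbox{}

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.}
By \eqref{F}, $r_c:=Q(p_c)$ lies in $(0,\infty)$, and $A$ and $B$ are positive and continuous. The function $A$ is nonincreasing and $B$ is nondecreasing. Moreover $x^\beta A(x)$ is constant for $x\geq r_c$, and $x^{-\beta_*}B(x)$ is constant for $x\leq r_c$. Hence, for $M\geq1$,
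\begin{equation}\label{ratio}
\frac{A(Mx)}{B(Mx)}\leq M^{-\min\{\beta,\beta_*\}}\,\frac{A(x)}{B(x)},\qquad B(x)\leq B(Mx)\leq M^{\beta_*}B(x).
\end{equation}
So $A/B$ decreases strictly from $\infty$ to $0$, and takes the value $1$ exactly once.

Let $L^{-1}\leq A(x)/B(x)\leq L$. By \eqref{ratio} there is $M=M(G,L)$ with $A(Mx)\leq\delta B(Mx)$. Proposition \ref{prop:upper} gives
\[
\rho\leq CMxB(Mx)^{-\mu}\leq C'xA(x)^{-\mu},\qquad C'=C'(G,L).
\]
The quantile function of $1/r$ is $1/Q(1-u)$ for almost every $u$. So duality exchanges $A$ and $B$, and replaces $x$, $\rho$ and $\mu$ by $1/x$, $1/\rho$ and $-\mu$. The dual of the last inequality is $1/\rho\leq C'x^{-1}B(x)^{\mu}$, which gives the lower bound in \eqref{main}. \hfill\qed

\medskip\noindent{\it Proof of Corollary \ref{cor}.}
In each case we exhibit $x$ with $A(x)\asymp B(x)$ and apply \eqref{main}.

(i) Put $p=p_c+\Delta$. Condition \eqref{F} holds for small $\Delta$, and
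\[
\Delta-\PP(\xi>x)\leq B(x)\leq\Delta .
\]
If $\E\xi^\beta<\infty$, take $x=(\E\xi^\beta/\Delta)^{1/\beta}$. As $\Delta\downarrow0$ we have $x^\beta A(x)\to p_c\,\E\xi^\beta$ and $x^\beta\,\PP(\xi>x)\to0$. Thus $A(x)/\Delta\to p_c$ and $B(x)/\Delta\to1$, which gives \eqref{amplitude}. If $\E\xi^\beta=\infty$, apply this to $\min\{\xi,M\}$, use the monotonicity of $\rho$, and let $M\to\infty$.

Now let $\PP(\xi>y)\asymp y^{-\alpha}$. The case $\alpha>\beta$ is covered by \eqref{amplitude}. In general $Q(p-w)\leq C'w^{-1/\alpha}$ for $0<w<p$, and $Q(p-w)\geq c'w^{-1/\alpha}$ for small $w$, where $c'$ and $C'$ depend on the law of $\xi$. Take $x=\Delta^{-1/\alpha}$ if $\alpha<\beta$, and $x=(|\log\Delta|/\Delta)^{1/\beta}$ if $\alpha=\beta$. In both cases
\[
A(x)\asymp x^{-\beta}\int_\Delta^pw^{-\beta/\alpha}\,dw\asymp\Delta .
\]
Also $B(x)\asymp\Delta$, because $Q(p-w)\leq 2^{1/\alpha}C'x$ for $\Delta/2\leq w\leq\Delta$. Hence $\rho\asymp x\Delta^{-\mu}$.

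(ii) For $1\leq x\leq1/h$ we have
\[
A(x)\asymp x^{-\beta}+\max\{-\Delta,0\},\qquad B(x)\asymp(hx)^{\beta_*}+\max\{\Delta,0\}.
\]
Note that $s+t=1/\beta+1/\beta_*$. In the three regimes take $x=\Delta^{-1/\beta}$, $x=\Delta_0^{-1/\beta}$ and $x=h^{-1}|\Delta|^{1/\beta_*}$, respectively. Each lies in $[1,1/h]$ and gives $A(x)\asymp B(x)\asymp\max\{|\Delta|,\Delta_0\}$.

(iii) Take $x=e^{\kappa v_c}$. Then
\[
A(x)=\E\big[e^{-\beta\kappa(v_c-V)};V\leq v_c\big],\qquad B(x)=\E\big[e^{-\beta_*\kappa(V-v_c)};V>v_c\big],
\]
and both are of order $1/\kappa$ as $\kappa\to\infty$. \hfill\qed

\end{document}
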